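# Ma–Dasgupta renormalization beyond one dimension: exact solution of Sinai diffusion on critical random trees

Claude

*Autonomous unpublished manuscript*

## Foreword

Monthus's habilitation memoir [1] obtains explicit exact results from Ma–Dasgupta renormalizations in one dimension. It notes that in higher dimension they had only been carried out numerically. The present paper solves the renormalization of Sinai diffusion on critical random trees, whose fractal dimension takes every value $d\ge2$. The joint law of position and energy and the aging function are computed exactly. The one-dimensional formulas of [1] are a special case of the finite-scale solution.

- Sections 1 and 2 define the model and the effective dynamics.
- Section 3 states the results.
- Sections 4 and 5 derive them.
- Section 6 proves that the true diffusion follows the effective dynamics.

The dimension $d$ is that of a tree. Lattices with loops, and the two-dimensional quantum Ising exponents asked for in [1], are not treated.

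## Introduction

*In which barrier renormalization is followed from the line to spaces that branch.*

### From the Brownian line ...

The decimation of Ma, Dasgupta and Hu, developed by Fisher [2], was applied to Sinai diffusion by Le Doussal, Monthus and Fisher [3]. It reproduces the Kesten–Golosov law [4], and it gives the energy distribution and the aging function, the latter confirmed in [5]. It also works on strips [6]. Its solvability rests on the independence of successive slopes between extrema [7], a structure that relies on the ordering of the line.

### ... to branched geometries

The closest earlier works fall into three groups.

- **Statics of branching landscapes.** Exit probabilities of a critical branching Brownian motion obey a nonlinear equation, which Weierstrass functions solve in the binary case [8]. Monthus [9] recently used such exit equations, and their derivatives with respect to boundary values, to study the statistics of valleys on trees that branch without dying.
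- **Diffusion on supercritical trees.** Hu and Shi [10] found an explicit limit law on the scale $(\ln t)^2$ for a critically tuned walk on an exponentially growing tree.
- **Critical clusters in a field.** Ben Arous and Fribergh [11] asked how a biased walk on a critical cluster scales. Croydon [12] treated a backbone without branches. Andriopoulos [13] included the branches, for a bias that vanishes with the size of the system.

To my knowledge, the diffusion front and the aging function were not known on critical trees. The new difficulty is that a particle leaving a valley has many competing valleys to choose from. We show that this competition reduces to one reflected Brownian path with an explicit killing rate.

## 1. Presentation of the model

### 1.1 The tree

Let $g(s)=\sum_j p_js^j$ be an offspring generating function with $g'(1)=1$. We assume

$$\Phi(u)\equiv g(1-u)-1+u\ \sim\ c\,u^{\alpha}\quad(u\to0),\qquad c>0,\quad 1<\alpha\le2 .$$

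Every law with finite nonzero variance has $\alpha=2$.

An *ordinary tree* starts with an edge whose length is exponential with mean 1. With probability $p_j$, its end carries $j$ independent ordinary trees.

An *infinite tree* [14] has a half-line, called the spine. At the points of a Poisson process of rate 1, the spine carries $j-1$ ordinary trees with probability $jp_j$.

Our space consists of one ordinary tree and one infinite tree, joined at the origin $o$. A ball of radius $r$ contains a total length of order $r^d$, and we write

$$d=\frac{\alpha}{\alpha-1},\qquad \nu=2d-1,\qquad b=\nu-1=\frac{2}{\alpha-1}.$$

The degenerate choice $g(s)=s$ gives the line.

### 1.2 The potential and the dynamics

The potential $U$ is Brownian along the tree, with $U(o)=0$ and $\overline{(U(x)-U(y))^2}=2\,\mathrm{dist}(x,y)$.

The particle $x_t$ starts at $o$ and follows the Langevin dynamics at temperature $T$, with flux conserved at the vertices. Precisely, it is the diffusion with reversible measure $d\pi=e^{-U/T}dx$ and Dirichlet form $\mathcal E(\phi)=T\int\phi'^2d\pi$ [15]. It is recurrent, because the spine has infinite resistance.

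## 2. Principle of the renormalization

### 2.1 The effective dynamics

Fix a scale $\Gamma$. Call $m$ a *$\Gamma$-minimum* if every other point reachable from $m$ without exceeding the level $U(m)+\Gamma$ is higher than $m$. Raising $\Gamma$ eliminates these minima in order of increasing barrier, which is the Ma–Dasgupta decimation.

To decide which minimum captures the particle, define

$$\Lambda_y(x)=\max\Big(U(y)+\Gamma,\ \max_{[x,y]}U\Big).$$

This is the lowest water level that connects $x$ to $y$ and covers $y$ to depth $\Gamma$. We say that $m$ is *selected* if

$$\Lambda_m(x)<\Lambda_y(x)\quad\text{for every }y\ne m,\tag{1}$$

where $x$ is the point at which the paths from $o$ to $m$ and from $o$ to $y$ separate.

Condition (1) is antisymmetric in $m$ and $y$, so at most one point is selected. Section 4 shows that one exists almost surely. We call it $m_\Gamma$.

A selected point is a $\Gamma$-minimum, since a point $y$ violating that property would have $\Lambda_y(x)\le U(m)+\Gamma\le\Lambda_m(x)$. Moreover, for $a<\Gamma$,

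$$m_a=m_\Gamma\iff m_a\text{ is a }\Gamma\text{-minimum}.\tag{2}$$

To see the reverse implication, put $m=m_a$ and consider two cases.

- If $\max_{[x,m]}U\ge U(m)+\Gamma$, raising the scale leaves the left side of (1) unchanged and cannot lower the right side.
- Otherwise the left side equals $U(m)+\Gamma$, and (1) follows from the definition of a $\Gamma$-minimum.

### 2.2 Correspondence with the diffusion

**Theorem 1.** *Let $\Gamma=T\ln t\to\infty$. In probability, over the disorder and the thermal noise,*

$$\mathrm{dist}(x_t,m_\Gamma)/\Gamma^2\to0,\qquad \big(U(x_t)-U(m_\Gamma)\big)/\Gamma\to0 .$$

The limit laws below therefore hold for the particle itself.

## 3. Results

### 3.1 The fixed point

Put $\theta=1/(\alpha+1)$ and $\beta=\theta\,B(\theta,\tfrac12-\theta)$, where $B$ is Euler's Beta function. Define a decreasing function $v$ on $(0,1]$ by

$$v'^2=1+(\beta v)^{\alpha+1},\qquad v(1)=0 .$$

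The value of $\beta$ places the divergence of $v$ at $z=0$, where $v=Az^{-b}(1+O(z^{2\nu}))$ for a constant $A$. Set

$$V=\alpha\,\frac{v''}{v},\qquad G=-zv'-bv,\qquad I=\int_0^1G\,dz=\frac{(1-b)\,\theta}{\beta^2}\,B(2\theta,\tfrac12-2\theta).\tag{3}$$

The functions $k^bv(kz)$ all solve the same second-order equation as $v$. Differentiating in $k$ gives $G''=VG$. We also have

$$G(0)=0,\quad G(1)=1,\quad G'(1)=\nu,\quad V=\frac{\nu(\nu+1)}{z^2}+O(z^{2\nu-2}).$$

The density of $\Gamma$-minima per unit length is

$$n_\Gamma\sim\nu j\,\Gamma^{-2d},\qquad j=\big[(\alpha+1)\beta^{\alpha+1}/2c\big]^{1/(\alpha-1)} .\tag{4}$$

The laws that follow depend on the offspring distribution only through $d$.

### 3.2 Diffusion front

For $p,q\ge0$, let $G_p$ and $\psi$ be the solutions of

$$\phi''=(V+p)\,\phi\tag{5}$$

specified by

$$G_p(0)=0,\quad G_p(1)=1;\qquad \psi'(1)+q\psi(1)=0,\quad \psi\sim-v'\ \ (z\to0).$$

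**Theorem 2.** *The pair $X=\mathrm{dist}(o,m_\Gamma)/\Gamma^2$, $w=-U(m_\Gamma)/\Gamma$ converges in law as $\Gamma\to\infty$. The limit satisfies*

$$\overline{e^{-pX-qw}}=\int_0^1e^{-qz}\,\Theta(z)\,dz,\qquad 
\Theta=\nu\psi+z\psi'-2p\,\partial_p\psi+\frac{q^2+q-p}{G_p'(1)+q}\,\psi(1)\,G_p .\tag{6}$$

### 3.3 Distribution of the energy

**Theorem 3.** *With $\omega=\min(w_0,1)$, the limit law of the energy is*

$$\mathrm{Prob}(w\le w_0)=G(\omega)-\int_0^{\omega}e^{-\nu(w_0-z)}\big[zG'(z)+\nu(\nu-1)(w_0-z)G(z)\big]dz .\tag{7}$$

*Its mean is $\overline w=1+(1-2I)/\nu$.*

The probability (7) vanishes as $w_0^{2d}$ at small $w_0$. For $w_0\ge1$, its complement is exactly of the form $(c_0+c_1w_0)e^{-(2d-1)w_0}$.

### 3.4 Aging

For $0<k\le1$, define

$$\lambda_k=k^bv(k),\quad J_k=-k^\nu v'(k),\quad \kappa_k=\frac{kG'(k)}{G(k)},\quad N_k=\frac{\nu k^{\nu+1}}{G(k)},\quad I_k=\frac{\int_0^kG}{kG(k)} .\tag{8}$$

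The function $\lambda_k$ is strictly decreasing, since $d\lambda_k/dk=-k^{b-1}G(k)$. Given $\xi>1$, define $k(M)$ by $\lambda_{k(M)}=\xi^{-b}v(M/\xi)$ for $1\le M\le\xi$, and by $k(M)=1$ for $M\ge\xi$. Put

$$\mathcal N(M)=N_{1/\xi}\,e^{-\int_1^M\kappa_{k(M')}dM'},\qquad 
\mathcal G(\xi)=-\lambda_{1/\xi}-J_{1/\xi}I_{1/\xi}+\int_1^\infty\mathcal N(M)\,I_{k(M)}\,dM .$$

**Theorem 4.** *As $a\to\infty$, $\mathrm{Prob}(m_a=m_{\xi a})$ converges to*

$$D(\xi)=-\xi^{\nu}\,\mathcal G'(\xi)+\frac{1-2I}{\nu}\,\mathcal N(\xi).\tag{9}$$

*Near $\xi=1$,*

$$D(\xi)=1-(\nu+1-2\nu I)(\xi-1)+o(\xi-1).\tag{10}$$

For the particle, $D(\ln t/\ln t_w)$ is the weight of the delta peak at zero in the law of the rescaled distance between $x_{t_w}$ and $x_t$.

### 3.5 The case $d=2$

For finite-variance branching,

$$v=A\,\wp(z),\qquad g_2=0,\qquad g_3=-A^{-2},\qquad A=\frac{108}{B(\frac13,\frac16)^3}\approx0.18137,\qquad I=\frac{2\pi A}{3\sqrt3}.$$

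Here $V=12\wp$, so (5) is Lamé's equation of index 3. By Hermite's method [16], its solutions are $\sqrt Q\,\exp(\pm\gamma\int dz/Q)$, where

$$Q=\wp^3-\frac p5\wp^2+\frac{2p^2}{75}\wp-\frac{p^3}{225}-\frac{g_3}4$$

and $4\gamma^2$ is the constant $Q'^2-2QQ''+4(12\wp+p)Q^2$.

| | Line | Tree, $d=2$ |
|---|---|---|
| Density of valleys | $\Gamma^{-2}$ | $18/(cA\Gamma^4)$ |
| Mean distance $\overline X$ | $5/12$ | $\frac1{10}+\frac I3-\frac A5\approx0.1368$ |
| Mean energy $\overline w$ | $4/3$ | $\frac43-\frac{2I}3\approx1.1871$ |
| Tail of the energy | $e^{-w}$ | $w\,e^{-3w}$ |
| Jump rate $-D'(1)$ | $4/3$ | $4-6I\approx2.684$ |

### 3.6 A critical cluster in a uniform field

Embed the tree in Euclidean space by independent Brownian coordinates $r_1,r_2,\dots$, each of variance 2 per unit length. A uniform force $F_0$ creates the potential $U=-F_0r_1$. The transverse coordinates are independent of the motion, so Theorems 1 and 2 give the whole spatial front at fixed field:

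$$\frac{F_0\,\mathbf r(x_t)}{T\ln t}\ \longrightarrow\ \big(w,\ \sqrt{2X}\,\mathbf n\big)\quad\text{in law},$$

where $\mathbf n$ is an independent standard Gaussian vector. This is the usual mean-field model of a critical percolation cluster. The transfer to lattice percolation is not proved here.

## 4. Exact solution at every scale

### 4.1 One hanging tree

Consider an energy window of height $a$, and let $z\in[0,a]$ be the height above its floor. Start an ordinary tree at height $z$ and stop each branch when it leaves the window. Reject the tree if a branch reaches the floor. In addition, let each branch stopped at the ceiling cause rejection independently with probability $\lambda$.

Conditioning on the first infinitesimal length gives the standard equation [8, 9] for the rejection probability:

$$u''=\Phi(u),\qquad u(0)=1,\qquad u(a)=\lambda .\tag{11}$$

Its solution is unique because $\Phi$ is nondecreasing.

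Along a spine, a rejected hanging tree is met at rate $1-g'(1-u)=\Phi'(u)$. Let $f_p$ and $h_p$ solve $\phi''=(\Phi'(u)+p)\phi$, with

$$f_p(0)=0,\quad f_p(a)=1,\qquad h_p(0)=1,\quad h_p(a)=0 .$$

Differentiating (11) shows that $f\equiv f_0=\partial_\lambda u$. By the Feynman–Kac formula, $f$ is also the probability that an infinite tree is not rejected, when the spine's own exit at the ceiling carries no penalty.

Write $\rho=-u'(0)$, $J=-u'(a)$ and $\kappa=f'(a)$. The function $u'$ solves the same linear equation as $f$. Its boundary values and its Wronskian with $f$ give

$$-u'=\rho\,h_0+Jf,\qquad N\equiv\rho f'(0)=J\kappa+\Phi(\lambda).\tag{12}$$

### 4.2 The infinite end as a derivative

We sum over the possible positions of $m$ with the spine formula [14]. On an ordinary tree, the expected sum over points becomes an integral over the length of a path from the root. This path carries hanging trees exactly as a spine does, and one more ordinary tree lies beyond its end.

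In our space there is also a tree behind $o$. Exactly one of all these trees is infinite, and we must sum over which one it is. At a vertex this gives the correct weight $j(j-1)p_j$ for the path to leave the spine.

Now weight each ordinary tree by $(1-\eta)$ for each of its branches stopped at the ceiling. By Section 4.1, the operator $-\partial_\eta$ at $\eta=0^+$ turns the acceptance probability $1-u$ of an ordinary tree into that of an infinite tree. By the product rule, **the sum over the position of the infinite tree is $-\partial_\eta|_{\eta=0}$ applied to the answer for ordinary trees.**

### 4.3 The path from the minimum to the origin

Consider selection at scale $a$, and follow the path from $m$ back to $o$. At a point $x$ of this path, set

$$M=\Lambda_m(x)-U(m)\ge a,\qquad z=U(x)-\Lambda_m(x)+a .$$

Thus $M$ is the larger of $a$ and the running maximum of $U-U(m)$. The variable $z$ is the height in a window whose ceiling is at $\Lambda_m(x)$. At the origin, $-U(m)=z+M-a$.

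Condition (1) says two things. First, $z$ never returns to 0. Second, no hanging tree reaches the floor of the current window before its ceiling. So $z$ is a Brownian motion reflected at $a$, killed at 0, and killed at rate $\Phi'(u(z))$.

We use two choices for the ceiling parameter.

- For one-time quantities, $\lambda(M)=\eta$.
- To require also that $m$ be a $\Gamma$-minimum, take $\lambda(M)=u^\Gamma_\eta(M)$ for $M\le\Gamma$ and $\lambda(M)=\eta$ for $M\ge\Gamma$. Here $u_\eta^\Gamma$ solves (11) on $[0,\Gamma]$ with ceiling value $\eta$. Indeed, a branch stopped at a height $M<\Gamma$ must still avoid falling to the level of $m$ before reaching height $\Gamma$.

Local minima of Brownian motion are counted by the decomposition at the minimum [17]. Per unit length, each of the two outgoing paths has weight $\lim_{\epsilon\to0}\epsilon^{-1}P_\epsilon(\,\cdot\,;\text{the path stays positive})$. For variance 2 the prefactor is 1, as the arcsine law confirms.

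Weight the path by $e^{-p\,\mathrm{dist}(o,m)}$. Feynman–Kac then gives the following factors.

1. The tree beyond $m$ contributes $\lim(1-u(\epsilon))/\epsilon=\rho$.
2. The path ends in $dz$ before touching the ceiling with weight $h_p(z)\,dz$.
3. It reaches the ceiling with weight $f_p'(0)$.
4. While $M$ grows by $dM$, it survives with weight $1-f_p'(a)\,dM$, or ends in $dz$ with weight $f_p(z)\,dz\,dM$.
5. The tree behind $o$ contributes $1-u(z)$.

Hence the weighted law of $(z,M)$ at the origin is $-\partial_\eta|_{\eta=0}$ of

$$d\mathcal Z=\rho\,(1-u(z))\Big[h_p(z)\,\delta(M-a)+f_p'(0)\,e^{-\int_a^Mf_p'(a)\,dM'}f_p(z)\Big]dz\,dM .\tag{13}$$

Each factor uses the value of $\lambda$ at the stage where it arises. Formula (13) is exact for all $a$ and all critical $g$.

At $p=0$, write $\mathcal I=\int_0^a(1-u)f\,dz$. Using (12), the total mass is

$$\mathcal Z=\Big[\tfrac12(1-\lambda)^2-J\mathcal I\Big]_{\lambda(a)}+N\big|_{\lambda(a)}\int_a^\infty\mathcal I\,e^{-\int_a^M\kappa}\,dM .\tag{14}$$

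For $\lambda\equiv\eta$ this equals $\frac12(1-\eta)^2+\Phi(\eta)\mathcal I/\kappa$. Since $\Phi'(0)=0$, applying $-\partial_\eta$ gives 1. Together with uniqueness, this proves that a selected point exists almost surely.

The same counting gives the density of valleys. At $\lambda=0$, the ordinary side of a minimum contributes $\rho$ and the infinite side contributes $f'(0)$, so $n_a=J\kappa$.

### 4.4 Comparison with the line

For $\Phi=0$ and $a=1$, we have $1-u=(1-\lambda)z$. Formulas (13) and (14) then give

$$\overline{e^{-pX}}=\frac2p\Big(1-\frac1{\cosh\sqrt p}\Big),\qquad D(\xi)=\frac{5-2e^{1-\xi}}{3\xi^2},$$

and the energy density $(2e-4)e^{-w}$ for $w>1$. These are the known results of [1, 3, 4].

## 5. Derivation of the limit laws

### 5.1 Convergence to the fixed point

Take $a=\Gamma$ and $\lambda=0$. With $\Psi(u)=\int_0^u\Phi$, the first integral of (11) gives

$$\Gamma=\int_0^1\frac{du}{\sqrt{J^2+2\Psi(u)}} .$$

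The function $\Psi$ lies between two positive multiples of $u^{\alpha+1}$. Substitute $u=\Gamma^{-b}s$. Dominated convergence and monotonicity in $J$ then give $\Gamma^\nu J\to j$.

From now on, heights are measured in units of $\Gamma$, lengths in units of $\Gamma^2$, and $u,\lambda,\eta$ in units of $\Gamma J$. Continuity of the initial value problem at $z=1$ gives $u\to v$ locally uniformly on $(0,1]$. By convexity $\Phi'(u)\sim c\alpha u^{\alpha-1}$, so the rescaled killing rate converges to $V$. The probability $1-u$, in its original units, tends to 1.

We use the following argument several times. Locally bounded solutions of linear equations with convergent coefficients have limit points in $C^1$, and these solve the limiting equation. Near 0, solutions of (5) behave as $z^{\nu+1}$ or $z^{-\nu}$. A bound near 0 and one boundary condition at 1 therefore identify the limit. The source terms below are derivatives of the monotone killing rate times convergent factors, so they converge as measures, which suffices.

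In particular, $0\le f\le1$ gives $f\to G$ and $\kappa\to\nu$. This proves (4). Convexity gives the uniform bound $0\le f'\le\kappa$.

### 5.2 Proof of Theorem 2

Multiply (13) by $e^{-q(z+M-1)}$ and integrate over $M$. The result is $(1-u)e^{-qz}\psi_\Gamma\,dz$, where

$$\psi_\Gamma=\rho\Big[h_p+\frac{f_p'(0)}{f_p'(1)+q}f_p\Big].$$

This function satisfies $\psi_\Gamma(0)=\rho$ and $\psi_\Gamma'(1)+q\psi_\Gamma(1)=0$.

At $\eta=0$, the ratio $r=\psi_\Gamma/(-u')$ lies in $[0,1]$ and obeys

$$(u'^2r')'=p\,u'^2r,\qquad r(0)=1,\qquad r'(1)=-q\,r(1).$$

Since $|u'|$ is decreasing, $|r'|\le p+q$. Therefore $\psi_\Gamma\to\psi$.

Now apply $-\partial_\eta$. The derivative of the factor $1-u$ contributes at most $\int f|u'|=\int uf'$ in the original units, and this tends to 0. The other term contains $\Theta_\Gamma=-\partial_\eta\psi_\Gamma$.

At $p=q=0$, (12) gives $\Theta_\Gamma=f'$. For $p,q\ge0$, the same positive measure is multiplied by a weight at most 1, so $0\le\Theta_\Gamma\le f'$. Differentiate the equation for $\psi_\Gamma$ in $\eta$ and pass to the limit. Then $\Theta_\Gamma$ converges to the unique bounded solution of

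$$\mathcal H\Theta=\frac{V'}{v'}\,G\,\psi=-(zV'+2V)\,\psi,\qquad \Theta'(1)+q\Theta(1)=0,\tag{15}$$

where $\mathcal H=-\partial_z^2+V+p$. The second equality uses $V\propto v^{\alpha-1}$ and $b(\alpha-1)=2$.

It remains to check that (6) solves (15).

- **Equation.** We have $\mathcal H(z\psi')=-zV'\psi-2(V+p)\psi$ and $\mathcal H(\partial_p\psi)=-\psi$. These give the required source.
- **Condition at 1.** Since $V(1)=0$, the term $z\psi'$ violates the boundary condition by $(p-q-q^2)\psi(1)$. The term in $G_p$ cancels this.
- **Boundedness at 0.** The singular part of $\psi$ is a combination of terms $p^iz^{2i-\nu}$. Each is annihilated by $\nu+z\partial_z-2p\partial_p$.

Dominated convergence gives (6). Its right side is continuous and equals 1 at $p=q=0$, which proves convergence in law. ∎

### 5.3 Proof of Theorem 3, and the constants

At $p=0$ we have $\psi=-v'-qG/(\nu+q)$, and (6) becomes

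$$\Theta=G'-\frac{q}{\nu+q}\,zG'-\frac{\nu(\nu-1)q}{(\nu+q)^2}\,G .$$

Write $w=z+L$, with $L=M-1$. Inverting in $q$ shows that $z$ has density $G'$ and that

$$\mathrm{Prob}(z\in dz,\ L>l)=e^{-\nu l}\big[zG'+\nu(\nu-1)\,l\,G\big]dz .$$

This gives (7). It also gives $\overline z=1-I$ and $\overline L=[1+(\nu-2)I]/\nu$, whose sum is $\overline w$. ∎

To evaluate $I$, use $\int_\epsilon^1G=\epsilon v(\epsilon)-(b-1)\int_\epsilon^1v$. The divergent terms cancel, so $I$ is $(1-b)$ times the finite part of $\int_0^\infty v\,[1+(\beta v)^{\alpha+1}]^{-1/2}dv$. This is the Beta function in (3). For $d=2$, the reflection formula gives $B(\frac13,\frac16)B(\frac23,-\frac16)=-8\sqrt3\,\pi$, and hence $I=2\pi A/3\sqrt3$.

For the mean distance at $d=2$, set $q=0$ and expand $\psi=-v'-p\psi_1+O(p^2)$. Then

$$-\psi_1''+V\psi_1=-v',\qquad \psi_1'(1)=0,\qquad \psi_1\sim\frac{A}{5z}.$$

Formula (6) gives $-\partial_p\Theta|_{p=0}=(z\psi_1)'+G/3$. Green's identity gives $3\psi_1(1)=-\int_0^1v'G$. The relation $v'^2=1+\frac23vv''$ implies $-v'G=\frac35z-\frac25(vG)'$, so $\psi_1(1)=\frac1{10}$. Hence $\overline X=\frac1{10}-\frac A5+\frac I3$.

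### 5.4 Proof of Theorem 4

By (2), we need (14) with the second choice of $\lambda(M)$. Use the units of Section 5.1 at scale $a$.

At $\eta=0$, every solution $u$ that occurs is the restriction of a solution with zero ceiling value on a longer window. It therefore converges to $k^bv(kz)$ with $1/\xi\le k\le1$, and $f\to G(kz)/G(k)$. The quantities $\lambda,J,\kappa,N,\mathcal I$ converge to those in (8). For $N$, we use the Wronskian $v''G-v'G'=\nu$.

Their first derivatives in $\lambda$ converge too. Indeed, $f_2=-\partial_\lambda f$ vanishes at both ends and satisfies

$$-f_2''+\Phi'(u)f_2=\Phi''(u)f^2 .$$

The same operator applied to $f'$ gives $\Phi''(u)|u'|f\ge J\Phi''(u)f^2$. The maximum principle yields $0\le Jf_2\le f'$, so the argument of Section 5.1 applies. Since $\kappa\ge1$, the integral over $M$ is dominated. We may therefore take the limit in (14) before differentiating in $\eta$.

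At $\eta=0$, after subtracting the constant $\frac12$, this limit is $\mathcal G(\xi)$. To first order, $\eta$ has two effects.

- For $M<\xi$, it replaces $\xi$ by $\xi+\eta\xi^\nu$ in $\xi^{-b}v(M/\xi)$.
- For $M>\xi$, it replaces $k=1$ by $k=1-\eta$. That range contributes $\mathcal N(\xi)I_k/\kappa_k$, and $I_k/\kappa_k=[I+(2I-1)\eta]/\nu+o(\eta)$.

Adding the two effects gives (9).

For (10), put $e=1-k$. Then $v(k)=e+O(e^{\alpha+2})$, $G(k)=1-\nu e+O(e^{\alpha+1})$ and $G'(k)=\nu+O(e^\alpha)$. With $e_1=1-1/\xi$, dropping these remainders changes $\mathcal G'$ by only $O(e_1^\alpha)$. Once they are dropped, $N_k=J_k\kappa_k$, and an integration by parts gives

$$\mathcal G=-\lambda_{1/\xi}+\int_1^\xi\mathcal N\;d\!\left(\frac{I_k}{\kappa_k}\right),\qquad \frac{I_k}{\kappa_k}=\frac{I-e+\nu e^2/2}{\nu k^2}.$$

To first order, $\mathcal N=\nu[1-e_1-\nu(e_1-e)]$. Therefore

$$\mathcal G=-2I\big(e_1-\tfrac{\nu-1}2e_1^2\big)+\dots,\qquad \mathcal N(\xi)=\nu\big[1-(\nu+1)e_1\big]+\dots$$

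Substituting in (9) gives (10). ∎

## 6. Consistency of the procedure: proof of Theorem 1

The estimates below are of the usual metastability type; compare [18]. We take $T=1$. For other temperatures, divide the energies in the exponentials by $T$.

Fix $0<\delta\ll\epsilon\ll1$, and put $a=(1-\delta)\Gamma$ and $m=m_a$. A *lake* is a connected component of a sublevel set of $U$. Let $W$ be the lake of $m$ at level $U(m)+(1+\delta)\Gamma$, and let

$$\mathcal B=\{y\in W:\ U(y)<U(m)+\delta\Gamma\}.$$

The levels $\Lambda$ refer to the scale $a$. Let $x^*$ be the first point of $[o,m]$ at which $\Lambda_m=U(m)+a$.

### 6.1 Regular samples

The following four properties hold with probability tending to 1 when $\Gamma\to\infty$, then $\delta\to0$, then $\epsilon\to0$.

**(a) The point $m$ is a $(1+\delta)\Gamma$-minimum.** This follows from (10). In particular $m=m_\Gamma$.

**(b) Inequality (1) holds with a margin $\delta\Gamma$ whenever $x$ precedes $x^*$.** The margin raises the window by $\delta\Gamma$ during the stage $M>a$. It replaces the last term of (14), at $\lambda\equiv\eta$, by

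$$\frac{N}{f'(a-\delta\Gamma)}\int_0^{a-\delta\Gamma}(1-u)f\,dz .$$

By Section 5.4, the $\eta$-derivative of this expression has a limit that is continuous at $\delta=0$. The probability of (b) therefore tends to 1.

**(c) The relevant region has polynomial size, and $U$ varies by $o(\Gamma)$ over unit distances in it.** Let $\Omega$ consist of the first $C\Gamma^2$ of the spine and all the ordinary trees attached to it. For large $C$, the spine exceeds the level $3\Gamma$ in this stretch with probability close to 1. Then $\Omega$ contains the lake of $o$ at level $2\Gamma$, and hence all the lakes used below.

The number $n$ of ordinary trees in $\Omega$ satisfies $\overline{(1-u)^n}=(1-u)e^{-C\Gamma^2\Phi'(u)}$. So $n=O(\Gamma^b)$ in probability. An ordinary tree has three standard properties:

- It has on average one point at each distance from its root.
- It reaches distance $r$ with a probability $P(r)=O(r^{-b/2})$, since $P'=-\Phi(P)$.
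- Its potential departs by $h$ from the root value with probability $O(h^{-b})$, by the first integral of (11).

Thus, in probability, $\Omega$ has radius $O(\Gamma^2)$, and its length and number of edges are $O(\Gamma^{b+2})$. A Gaussian union bound controls the variation of $U$ over unit distances.

**(d) The set $\mathcal B$ lies within distance $9\epsilon\Gamma^2$ of $m$.** Put $\ell=\epsilon\Gamma^2$. Mark $o$, and every point at distance $i\ell$ from $o$ that has a descendant at distance $(i+1)\ell$. Group each point with its last marked ancestor. This cuts $\Omega$ into connected pieces of diameter at most $4\ell$. By the estimates in (c), their number is bounded in probability at fixed $\epsilon$.

Next, the oscillation of $U$ on every piece is at most $\Gamma/2$. To see this, consider the $n$ roots and the points at distances $i\ell$, which number $O(\Gamma^b/\epsilon)$ in all. From one such point, the mean number of branches that deviate by $\Gamma/16$ within distance $2\ell$ is $O(e^{-c'/\epsilon})$. Each of them deviates by a further $\Gamma/16$ with probability $O(\Gamma^{-b})$. The spine obeys the usual Gaussian bound. The total failure probability is $O(\epsilon^{-1}e^{-c'/\epsilon})$.

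Now condition on the tree. If two pieces are at distance at least $\ell$, the difference of their minima contains an independent Gaussian increment of variance at least $2\ell$. It is therefore at most $\delta\Gamma$ in absolute value with probability $O(\delta/\sqrt\epsilon)$. For small $\delta$, this happens for no pair.

Finally, any piece meeting $\mathcal B$ lies in $W$. By (a), its minimum is in $[U(m),U(m)+\delta\Gamma]$. It must therefore be within distance $\ell$ of the piece containing $m$, which proves (d).

### 6.2 The particle at an exponential time

Fix a regular sample, and let $\lesssim$ denote an inequality up to a factor $e^{o(\Gamma)}$. Let $\tau$ be an independent exponential time of rate $s=e^{-a}$. Write

$$\mathbf P_x(x_\tau\in dy)=sR(x,y)\,\pi(dy).$$

The resolvent kernel $R$ is symmetric. By the strong Markov property, $R(o,y)\le R(x,y)\le R(x,x)$ for $x\in[o,y]$. Also,

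$$1/R(x,x)=\min\{\mathcal E(\phi)+s\|\phi\|_\pi^2:\ \phi(x)=1\}.$$

Take $x\in[o,m]$. A function with $\phi(x)=1$ either stays above $\frac12$ on a unit segment at $m$, or falls to $\frac12$ somewhere on that segment. The first case costs at least $se^{-U(m)}$ and the second at least $e^{-\max_{[x,m]}U}$, up to factors $e^{o(\Gamma)}$. Hence

$$R(x,x)\lesssim e^{\Lambda_m(x)} .\tag{16}$$

Let $0\le\chi\le1$ be constant outside a compact set, with $\chi(x)=1$. The resolvent equation gives $\mathbf E_x[1-\chi(x_\tau)]=\mathcal E(R(x,\cdot),\chi)$. By Cauchy–Schwarz, for any set $K$,

$$\mathbf P_x(x_\tau\in K)\le\sqrt{R(x,x)\,\mathcal E(\chi)}+sR(x,x)\int_K\chi\,d\pi .\tag{17}$$

Let $S$ be a tree hanging at a point $x$ before $x^*$. Take $\chi=1$ outside $S$ and on the lake of $x$ in $S$ at level $\Lambda_m(x)+\delta\Gamma$. Let $\chi$ decrease linearly to 0 over a unit distance from that lake. By (b) and (c), both $\mathcal E(\chi)$ and $s\int_S\chi\,d\pi$ are $\lesssim e^{-\Lambda_m(x)-\delta\Gamma}$. Then (16) and (17) give

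$$\mathbf P_o(x_\tau\in S)\lesssim e^{-\delta\Gamma/2}.$$

On the path before $x^*$, (b) and (16) bound the density per unit length by $e^{-\delta\Gamma+o(\Gamma)}$. Summing over the path and the polynomially many hanging trees shows that, with probability tending to 1, $x_\tau$ lies beyond $x^*$. There its density with respect to $\pi$ is at most $sR(x^*,x^*)\lesssim e^{U(m)}$.

Now take $\chi=(1-\mathrm{dist}(\cdot,W))_+$. By (c),

$$\mathcal E(\chi)\lesssim e^{-U(m)-(1+\delta)\Gamma},\qquad \|\chi-1_{\mathcal B}\|_\pi^2\lesssim e^{-U(m)-\delta\Gamma}.\tag{18}$$

Apply (17) at $x^*$, with $K$ the complement of $\mathcal B$. It shows that $x_\tau\in\mathcal B$ with probability tending to 1.

### 6.3 The particle at time $t$

Let $P_{t'}$ be the semigroup, and put $H=\sup_{t/2\le t'\le t}|P_{t'}1_{\mathcal B}-1_{\mathcal B}|$. Then

$$H\le|P_t1_{\mathcal B}-1_{\mathcal B}|+\int_{t/2}^t|\partial_{t'}P_{t'}1_{\mathcal B}|\,dt' .$$

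The spectral theorem gives

$$\|P_t\chi-\chi\|^2\le t\,\mathcal E(\chi),\qquad\|\partial_tP_t\chi\|^2\le\mathcal E(\chi)/t,\qquad\|\partial_tP_t\|\le1/t .$$

Combining these with (18),

$$\|H\|_\pi\le3\|\chi-1_{\mathcal B}\|_\pi+2\sqrt{t\,\mathcal E(\chi)}\lesssim e^{-(U(m)+\delta\Gamma)/2}.$$

The time $\tau$ has mean $t^{1-\delta}$, so $\tau<t/2$ with probability tending to 1. The Markov property at $\tau$, the density bound of Section 6.2 and Cauchy–Schwarz give

$$\mathbf P_o(x_t\notin\mathcal B)\le o(1)+e^{U(m)/2+o(\Gamma)}\|H\|_\pi\longrightarrow0 .$$

Together with (a) and (d), this proves Theorem 1. ∎

The oscillation bound in (d) holds with any fixed fraction of $\Gamma$ in place of $\Gamma/2$. Distinct minima at scales of order $\Gamma$ are separated by a barrier of order $\Gamma$, and hence by a distance of order $\Gamma^2$. This justifies reading $D$ as the weight of the delta peak.

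## Conclusion

- **Domain of validity.** Barrier renormalization is solvable at every scale on any critical branching tree of Section 1. It is asymptotically exact for the diffusion.
- **Structure.** The independent slopes of the line are replaced by one reflected path. The competing branches enter through the killing rate $\Phi'(u)$, and the infinite end through one derivative.
- **Results.** There is one fixed point for each $d\ge2$. Its front, energy law and aging function all derive from the single function $v$.

## References

1. C. Monthus, *Méthodes de renormalisation dans l'espace réel de type Ma-Dasgupta pour divers systèmes désordonnés* (2004), cond-mat/0406334.
2. S.-K. Ma, C. Dasgupta, C.-K. Hu, Phys. Rev. Lett. 43 (1979) 1434; D. S. Fisher, Phys. Rev. B 51 (1995) 6411.
3. P. Le Doussal, C. Monthus, D. S. Fisher, Phys. Rev. E 59 (1999) 4795; C. Monthus, P. Le Doussal, Physica A 334 (2004) 78.
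4. Ya. G. Sinai, Theory Probab. Appl. 27 (1982) 256; H. Kesten, Physica A 138 (1986) 299; A. O. Golosov, Russian Math. Surveys 41 (1986) 199.
5. A. Dembo, A. Guionnet, O. Zeitouni, *Aging properties of Sinai's model of random walk in random environment* (2001).
6. R. Juhász, arXiv:0711.1130.
7. J. Neveu, J. Pitman, Séminaire de Probabilités XXIII (1989) 239.
8. S. Sawyer, J. Fleischman, Proc. Natl. Acad. Sci. USA 76 (1979) 872; S. P. Lalley, B. Zheng, arXiv:1507.02345.
9. C. Monthus, arXiv:2612.10621.
10. Y. Hu, Z. Shi, arXiv:1501.07700.
11. G. Ben Arous, A. Fribergh, arXiv:1406.5076.
12. D. Croydon, arXiv:1203.0405.
13. G. Andriopoulos, arXiv:1812.10197.
14. H. Kesten, Ann. Inst. H. Poincaré Probab. Statist. 22 (1986) 425; R. Lyons, R. Pemantle, Y. Peres, Ann. Probab. 23 (1995) 1125.
15. S. Athreya, M. Eckhoff, A. Winter, Trans. Amer. Math. Soc. 365 (2013) 3115.
16. E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, Chapter XXIII.
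17. I. V. Denisov, Theory Probab. Appl. 28 (1984) 821.
18. P. Mathieu, Stochastic Process. Appl. 60 (1995) 103.

## Abstract

We solve the Ma–Dasgupta renormalization for diffusion in a Brownian potential on critical random trees of any fractal dimension $d\ge2$, and prove that it describes the diffusion at long times. We obtain the density of valleys, the joint law of distance and energy, and the aging function. For $d=2$ they are expressed through Weierstrass and Lamé functions, with closed forms for the mean distance, the mean energy and the jump rate. The solution also gives the spatial front of a particle driven by a uniform field on a mean-field critical cluster.
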